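# Free bifibrations of LNL 2-polycategories: cut-free presentation and conservativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that cut-free derivations modulo rule permutations form the free bifibration on any local discrete fibration of linear-nonlinear (LNL) 2-polycategories. The result also allows finite products and coproducts. A relative version preserves any specified universal objects. This strengthens the cut-admissibility and syntactic-fibration theorems of Merzouga for gate-free signatures. It also shows that classical linear logic is 2-categorically conservative over intuitionistic linear logic with all propositional connectives except 0, including the exponential and ⊤.

## 1. Previous results and contribution

Merzouga [Mer] extends the fibrational framework of Licata, Shulman and Riley [LSR] to multiple conclusions. For a signature without "gates" (structural rules at linear modes), he proves two main results:

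- Cut is admissible. This concerns derivability only.
- Derivations with cut, modulo βη, form a local discrete fibration and a fibration over the mode theory. Opcartesian lifts exist for base morphisms with one output.

He leaves initiality to future work. The closest other results are the following.

- Shulman [Sh23] presents the free algebras of LNL doctrines by a sequent calculus with cut as a primitive rule.
- Clarke, Scherer and Zeilberger [CSZ] present the free bifibration on a functor of *categories* by cut-free derivations modulo permutations. They describe this as a stepping stone to multicategories and polycategories.
- For multiplicative-additive linear logic (MALL), proof equality is generated by rule permutations [CP, DL].
- Shulman [Sh20] proves that the universal map from an intuitionistic model to a classical model is fully faithful for fragments of MALL without 0 and ⊤. This does not cover exponentials, and he asks whether his methods can be adapted to ⊤.

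Our main result, Theorem 1, holds over an arbitrary LNL 2-polycategory and with arbitrary morphisms between atoms. Its new content is as follows.

1. Cut can be eliminated from **equalities between proofs**, as well as from proofs. This gives a cut-free presentation of the **free bifibration**, with lifts at every input and output (Corollary 9).
2. Merzouga's syntactic fibration is **initial**, and it embeds fully faithfully in that bifibration (Corollary 10). It is not in general a bifibration itself.
3. Freely adjoining connectives while preserving existing ones is **fully faithful**. Shulman's conservativity theorem extends to **exponentials and ⊤** (Corollary 11).

We do not treat the gated structural rules of [Mer].

We use the notions of cone and signed object from [Sh23]; polycategorical bifibrations are due to [BZ]. The proof combines Gentzen's rank reduction and multicut with the idea of hereditary substitution [WCPW]. At each stage, cuts of lower rank remain as constructors. Substitution then turns each defining equation into an instance of the same equation, so no confluence argument is needed.

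## 2. Setting

All structures are small. Objects are *linear* or *nonlinear*. A *label* $K$ is an output $A^+$ or an input $A^-$, and $\bar K$ is the opposite label. Nonlinear inputs are called *shared*.

A *sequent* is a finite set of labelled *ports* such that, if one port is a nonlinear output, all the others are shared. A *structural map* $\sigma:\Phi'\to\Phi$ is a label-preserving function that is bijective on non-shared ports. Commas denote disjoint union, and we suppress the canonical bijections between disjoint unions.

A *plug* for $K$ is an item, such as a morphism, equipped with a sequent $(\Psi,\bar K)$. We call $\Psi$ its *extra ports*. **If $K$ is shared, then all the extra ports are shared.**

Suppose $\theta$ assigns plugs to some ports of $\Phi$. Let $\Phi[\theta]$ be the result of replacing each of those ports by a fresh copy of the extra ports of its plug. Every $\sigma:\Phi'\to\Phi$ induces a structural map
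$$\sigma[\theta]:\Phi'[\theta\sigma]\to\Phi[\theta].$$
We write $[t/Z]$ for the assignment with constant value $t$ on a set $Z$ of ports. In formulas involving $\sigma$ and $x$, the ports $x_1,\dots,x_k$ enumerate $\sigma^{-1}(x)$. Here $k\ge0$, and $k=1$ unless $x$ is shared.

An *LNL polycategory* $E$ consists of sets $E(\Phi)$ functorial in structural maps, identities $1_A\in E(A^-,A^+)$, and cuts
$$E(\Phi,x:K)\times E(\Psi,\bar K)\to E(\Phi,\Psi),\qquad (f,g)\mapsto f\circ_x g.$$
The notation is symmetric: $f\circ g$ and $g\circ f$ denote the same cut. The axioms are

- (A1) $(\sigma f)\circ_x g=\sigma[g/x]\,(f\circ_{x_1}g\cdots\circ_{x_k}g)$;
- (A2) $(f\circ_x g)\circ_y h=(f\circ_y h)\circ_x g$ for distinct ports $x,y$ of $f$;
- (A3) $f\circ_x1=f$.

This is the signed form of the definition in [Sh23]. We write $f[\theta]$ or $f\circ(g_1,\dots,g_l)$ for iterated cuts at distinct ports of $f$.

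An *LNL 2-polycategory* is the same structure with hom-categories and functors. Fix one, $M$, and call its objects *modes*.

An *$M$-polycategory* is an LNL polycategory $E$ with a functor $f\mapsto|f|$ to $M$ and a transport operation. We call $|f|$ the *index* of $f$. Transport assigns to each 2-cell $r:n\Rightarrow|f|$ a morphism $r^*f$ of index $n$ with the same sequent. We require
$$1f=f,\quad \sigma(\tau f)=(\sigma\tau)f,\quad 1^*f=f,\quad r^*s^*f=(sr)^*f,\quad \sigma r^*f=(\sigma r)^*\sigma f, \tag{S}$$
and $(r^*f)\circ g=(r\circ|g|)^*(f\circ g)$. Equivalently, $E\to M$ is a local discrete fibration. Functors of $M$-polycategories preserve modes, indices and transport. Write $E(\Phi)_n$ for the morphisms of index $n$.

A finite family $v_j\in E(\Phi_j,K)$ with common *vertex* $K$ is *universal* if every map
$$E(\Phi,x:\bar K)_n\to\prod_jE(\Phi,\Phi_j)_{n\circ_x|v_j|},\qquad f\mapsto(f\circ_xv_j)_j \tag{1}$$
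is bijective. A universal singleton is a cartesian or opcartesian morphism. This includes the 2-dimensional pullback condition, because a square of discrete fibrations is a pullback exactly when it is bijective on fibres.

We call $E$ a *bifibration* if universal singletons exist over every morphism of $M$, at every port, for every choice of objects over the other ports.

## 3. The calculus and the main theorem

A *signature* over $M$ consists of three pieces of data.

- An $M$-polycategory $P$. Its objects are the *atoms*, and they have rank $0$.
- A set $U$ of *marked* finite families $u_j\in P(\Phi_j,K)$, each with a specified vertex $K$. They need not be universal.
- A set $T$ of *compound types*. Each $C\in T$ has a mode, a positive integer rank, a vertex $K\in\{C^+,C^-\}$, and finitely many *legs* $(\Phi_j,m_j)$. Here $\Phi_j$ consists of types of smaller rank, and $m_j$ is a morphism of $M$ on the modes of $(\Phi_j,K)$.

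A *cone* is either a compound type or a marked family. In the second case we put $m_j=|u_j|$. The label $\bar K$ is *passive* for the cone. The vertex of a compound type is *active*.

For example, $A\otimes B$ has an output vertex and one leg $(A^-,B^-)$. The product $A\,\&\,B$ has an input vertex and legs $(A^+)$ and $(B^+)$.

Each derivation has a sequent and an index. The constructors are:

1. A *leaf* $\underline f$ for each morphism $f$ of $P$.
2. The operations $\sigma d$ and $r^*d$.
3. For a compound type and a leg $\Phi_j=(K_1,\dots,K_l)$, the rule
$$\frac{d_1:(\Psi_1,\bar K_1)\quad\cdots\quad d_l:(\Psi_l,\bar K_l)}{R_j(d_1,\dots,d_l):(\Psi_1,\dots,\Psi_l,z:K)}$$
with index $m_j\circ(|d_1|,\dots,|d_l|)$.
4. For any cone and any specified conclusion index $n$, the rule
$$\frac{d_j:(\Phi,\Phi_j)\text{ of index }n\circ_xm_j\quad\text{for all }j}{\lambda_x(d_j)_j:(\Phi,x:\bar K)}.$$
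5. Cut, $d\circ e$. Its rank is the rank of the type being cut.

A leaf *creates* all its ports, $R_j$ creates $z$, and $\lambda_x$ creates $x$. Every other port has evident *ancestors* in the premises. For $\sigma d$ these are its preimages under $\sigma$.

A *frame* $\rho$ is an instance of $R_j$ or of cut with one premise left open. We write $\rho_xd$ for the result of inserting $d$, attached at its port $x$. A frame is a plug, and it has an index $|\rho|$ with $|\rho_xd|=|d|\circ_x|\rho|$.

The *permutation equations* are (S), the leaf equations $\sigma\underline f=\underline{\sigma f}$ and $r^*\underline f=\underline{r^*f}$, and the following schemes.

- (F1) $\rho_x\,r^*d=(r\circ_x|\rho|)^*\rho_xd$.
- (F2) $\rho_x\,\sigma d=\sigma[\rho/x]\,\rho_{x_1}\cdots\rho_{x_k}d$.
- (F3) $\rho_x\rho'_yd=\rho'_y\rho_xd$ for distinct ports $x,y$ of $d$.
- (L1) $r^*\lambda_x(d_j)_j=\lambda_x((r\circ_xm_j)^*d_j)_j$.
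- (L2) $\sigma\,\lambda_{x_1}\cdots\lambda_{x_k}(d_{j_1\dots j_k})=\lambda_x(\sigma[j/x]\,d_{j\dots j})_j$.
- (L3) $\lambda_x(\lambda_y(d_{ij})_j)_i=\lambda_y(\lambda_x(d_{ij})_i)_j$.
- (L4) $\rho_y\lambda_x(d_j)_j=\lambda_x(\rho_yd_j)_j$ for $y\ne x$.

In (L2), all the $\lambda$'s belong to one cone, and $j$ is regarded as a plug with extra ports $\Phi_j$ and index $m_j$. For $k=0$ there is a single derivation $d$.

The remaining equations are:

- (β) $R_j(d_1,\dots,d_l)\circ\lambda_x(e_i)_i=e_j\circ(d_1,\dots,d_l)$, cutting the two created ports.
- (P) $\underline f\circ\underline g=\underline{f\circ g}$.
- (U) For a marked cone, $\lambda_x(d_i)_i\circ_x\underline{u_j}=d_j$ and $\lambda_x(d\circ_x\underline{u_j})_j=d$.

Let $N_q$ consist of the derivations whose cuts all have rank less than $q$, modulo the congruence generated by the equations *between such derivations*. Put $N=N_\infty$. Thus $N_1$ has only atomic cuts, and $N_0$ consists of cut-free derivations modulo cut-free permutations. We use $N_0$ only when $U=\varnothing$.

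A *model* is an $M$-polycategory $E$ with:

- a functor $P\to E$ that takes marked families to universal ones;
- for each compound type, an object of its mode and a universal family over its legs.

**Theorem 1.** For every signature:

1. $N$ is a model. Every model receives a unique functor from $N$ that extends the given functor on $P$ and preserves the specified objects and families.
2. The map $N_1\to N$ is bijective. If $U=\varnothing$, then $N_0\to N$ is bijective.
3. Enlarging $T$ induces a fully faithful functor. If the marked families are universal in $P$, then $P\to N$ is fully faithful.

In particular, when $U=\varnothing$, two cut-free derivations agree in all models exactly when cut-free permutations connect them.

## 4. Tools

We work in a fixed $N_q$.

### Replacement

Given an assignment $\theta$ of indexed plugs, we will define $d[\theta]\in N_q(\Phi[\theta])_{|d|[\theta]}$ by recursion on the derivation $d$. The *ordinary clauses* are
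$$(\sigma d)[\theta]=\sigma[\theta]\,(d[\theta\sigma]),\qquad (r^*d)[\theta]=(r[\theta])^*(d[\theta]),$$
together with the following rule: any other constructor that creates no port of $\operatorname{dom}\theta$ is retained, and $\theta$ is passed to the ancestors.

The remaining cases are given by a *special clause*, which depends on the application. It always applies operations on $N_q$ to replacements of the premises. Note that $d[\varnothing]=d$.

**Lemma 2.** To prove that replacement is well defined on $N_q$, it suffices to check the instances of equations in which a displayed constructor creates a port of $\operatorname{dom}\theta$ or an ancestor of one.

*Proof.* The recursion is compositional, so we need only check equations at the root, for all $\theta$.

In any instance other than those described, only ordinary clauses apply to the displayed constructors. The maps $\sigma\mapsto\sigma[\theta]$ and $r\mapsto r[\theta]$ are functorial. By (A1) and (A2), morphisms and 2-cells of $M$ satisfy
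$$(\sigma a)[\theta]=\sigma[\theta](a[\theta\sigma]),\qquad(a\circ b)[\theta]=a[\theta]\circ b[\theta].$$
In (F2), all copies of $\rho$ receive the same assignment. Hence the result is another instance of the same scheme. ∎

**Lemma 3 (inversion).** For each cone, conclusion sequent and conclusion index, $\lambda_x$ is a bijection. We denote the components of its inverse by $p_{j,x}$ and call them *projections*.

*Proof.* For marked cones this is (U).

For compound types, use legs as plugs at passive ports, with the special clause
$$\lambda_x(d_i)_i[\theta]=d_j[\theta']\qquad\text{if }\theta(x)=j.$$
Here $\theta'$ is $\theta$ with $x$ removed from its domain. Lemma 2 leaves only (L1)–(L4), since the port created by $\lambda$ in (β) is cut. Suppose $\theta(x)=j$.

- Both sides of (L1) become $(r[\theta])^*d_j[\theta']$.
- Both sides of (L2) become $\sigma[\theta]\,d_{j\dots j}[\theta'\sigma]$.
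- Both sides of (L3) select the same branches.
- Both sides of (L4) become $(\rho_yd_j)[\theta']$.

So $p_{j,x}d=d[j/x]$ is well defined. It satisfies $p_{j,x}\lambda_x(d_i)_i=d_j$, which proves injectivity.

For surjectivity, we prove a stronger claim by induction on $d$. For every list $y_1,\dots,y_l$ of distinct passive ports of compound type, $d$ equals an expression $\lambda_{y_1}\cdots\lambda_{y_l}(\cdots)$.

A leaf has no such ports. In the other cases, apply the induction hypothesis to the ancestors of the listed ports. Then move the resulting $\lambda$'s to the root, using (L1) for $r^*$, (L2) for $\sigma$, (L3) for $\lambda$, and (L4) for $R$ and cut. Finally, reorder them by (L3). ∎

### Actions

An *action* $\omega$ is an indexed plug, with label $K$ and extra ports $\Psi$, together with maps
$$\omega_x:N_q(\Phi,x:K)_n\to N_q(\Phi,\Psi)_{n\circ_x|\omega|}.$$
These maps must satisfy (F1), and (F2) for $k=1$. Two actions *commute* if they satisfy (F3).

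By Lemma 3, an action satisfies (L4) if and only if it commutes with all projections.

A *commuting family* is a set of actions with three properties:

- it contains the projections;
- any two members, equal or not, commute;
- every member satisfies (F2) for all $k$.

The frames and projections form a commuting family. To check the laws for projections, write the argument as a nested $\lambda$ by Lemma 3 and apply (L1)–(L4).

There are four ways to build a new action $\kappa$ from given ones.

1. $\kappa_xd=\omega'_y\,\omega_xd$, where $y$ is an extra port of $\omega$.
2. $\kappa_xd=\tau\,\omega_xd$, where $\tau$ is a structural map acting only on the extra ports.
3. $\kappa_xd=(|d|\circ_xs)^*\omega_xd$, where $s:n\Rightarrow|\omega|$.
4. $\kappa_xd=\lambda_y(\omega^j_xd)_j$, where $|\kappa|=n$ is specified and $\omega^j$ has extra ports $(\Psi,\Phi_j)$ and index $n\circ_ym_j$.

**Lemma 4.** The closure of a commuting family under these four constructions is a commuting family. Any action that commutes with the original family commutes with its closure.

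*Proof.* Each construction gives an action. For construction 1, apply the action laws twice. For constructions 2 and 3, use (S) and functoriality in $M$. For construction 4, use (L1), and (L2) with $k=1$.

Suppose an action $\chi$ commutes with the projections and with the actions used to build $\kappa$. Then $\chi$ commutes with $\kappa$. This is immediate for construction 1. For constructions 2, 3 and 4 it follows, respectively, from (F2) with $k=1$, from (F1), and from (L4) for $\chi$. Induction gives the second assertion.

For the first assertion, it suffices to adjoin one such $\kappa$ to a commuting family. By the previous paragraph, $\kappa$ commutes with every old member. Taking $\chi=\kappa$, it also commutes with itself.

It remains to prove (F2) when $x$ is shared. Any $\sigma$ factors as a map $c$ that only merges $x_1,\dots,x_k$ into $x$, followed by a map with singleton fibre over $x$. So we need
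$$\kappa_x\,cd=c[\kappa/x]\,\kappa_{x_1}\cdots\kappa_{x_k}d. \tag{2}$$

1. Apply (F2) to $\omega$ and then to $\omega'$. The left side becomes $c[\kappa/x]\,\omega'_{y_1}\cdots\omega'_{y_k}\omega_{x_1}\cdots\omega_{x_k}d$. Reorder the factors by commutation.
2. Apply (F2) to $\omega$. Merging the copies and then applying $\tau$ is the same structural map as applying $\tau$ to each copy and then merging.
3. Apply (F2) to $\omega$, and then (S) and (F1). The required equality of 2-cells is $(c|d|)\circ_xs=c[\kappa/x](|d|\circ_{x_1}s\cdots\circ_{x_k}s)$, which is (A1) in $M$.
4. Apply $p_{j,y}$ to (2). The left side becomes $\omega^j_x\,cd$. By (F2) and commutation for projections, the right side becomes $c[\omega^j/x]\,\omega^j_{x_1}\cdots\omega^j_{x_k}d$. These agree for every $j$, so Lemma 3 gives (2). ∎

### Identities for replacement

Suppose $\theta'$ is an assignment on $\Phi[\theta]$. Let $\theta*\theta'$ send $z\in\operatorname{dom}\theta$ to $\theta(z)[\theta']$, and agree with $\theta'$ on the other ports of $\Phi$.

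**Lemma 5.** In an inductive proof of any of the following identities, only the special clauses need checking:

- (a) $d[\theta][\theta']=d[\theta*\theta']$;
- (b) $d[\tau t/Z]=(Z\times\tau)\,d[t/Z]$;
- (c) $d[s^*t/Z]=(|d|\circ_Zs)^*\,d[t/Z]$;
- (d) $d[\omega_yt/Z]=\omega_{Z\times y}\,d[t/Z]$.

Here $\tau$ acts on the extra ports of $t$, and $y$ is one of those ports. The action $\omega$ belongs to a commuting family containing the frames. A set used as a subscript means that the operation is applied at each of its ports.

*Proof.* For (a), the two sides follow the same ordinary clauses, since $\sigma[\theta][\theta']=\sigma[\theta*\theta']$ and similarly for 2-cells.

For the others, the operation on the right passes through every ordinary clause. For (b), use (S), and (F2) and (L2) with $k=1$. For (c), use (S), (F1), (L1) and the axioms of $M$. For (d), use (F1)–(F3) and (L4) for $\omega$. ∎

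## 5. Eliminating compound cuts

**Proposition 6.** For finite $q\ge1$, the map $\iota:N_q\to N_{q+1}$ is bijective.

*Proof.* **Step 1: define cuts of rank $q$ in $N_q$.**

At active ports of rank $q$, use elements of $N_q$ as plugs. If $R_j$ creates $z$ and $\theta(z)=e$, the special clause is
$$R_j(d_1,\dots,d_l)[\theta]=(p_je)\circ(d_1[\theta],\dots,d_l[\theta]). \tag{3}$$
The cuts on the right have rank less than $q$.

By Lemma 2, we must check (F1)–(F3) and (L4) when an $R$-frame $\rho$ creates a replaced port. By (3) and (F3),
$$(\rho_xd)[\theta]=d[\theta]\circ_xh,$$
where $h$ is $p_je$ cut against the replacements of the other premises. The element $h$ depends only on $\rho$ and on the assignment at its extra ports. Thus $\rho$ becomes a cut frame of $N_q$, and each equation becomes an instance of the same scheme. Replacement is therefore well defined.

All four identities of Lemma 5 hold. For (a), write $e=\lambda(p_ie)_i$ to see that $(p_je)[\theta']=p_j(e[\theta'])$, and then apply (3). For (b)–(d), the operation on $e$ passes through $p_j$. Together with the operations supplied by the induction hypothesis, it then passes through the cuts in (3).

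Define $d\circ_ze=d[e/z]$ for $z$ active of rank $q$. Equation (β) holds by (3).

**Step 2: verify the permutation equations.**

The new frames are
$$\alpha^e:d\mapsto d[e/z],\qquad \kappa^d:e\mapsto d[e/z].$$
Let $\mathcal O$ be the closure of the old frames and projections given by Lemma 4.

*The frames $\alpha^e$.* The ordinary clauses give (F1), (L4) and commutation with the old frames. Lemma 5(a) and the clause for $\sigma$ give (F2). Lemma 5(a) also gives commutation with each $\alpha^{e'}$. Finally, for an extra port $w$ of $e$, it gives
$$d[e/z][e'/w]=d[e[e'/w]/z].$$
This says that $\alpha^{e'}$ commutes with $\kappa^d$.

*The frames $\kappa^d$ with $z$ non-shared.* These belong to $\mathcal O$, by induction on $d$.

- If $d$ ends in an $R_j$ creating $z$, then (3) expresses $\kappa^d$ as a projection followed by cut frames.
- If $d$ ends in another $R$ or in a cut, then $z$ lies in one premise. Use construction 1.
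- If $d$ ends in $\sigma$, then $z$ has exactly one preimage. Use construction 2.
- If $d$ ends in $r^*$ or $\lambda$, use construction 3 or 4.

So these frames satisfy (F1), (F2) and (L4). They commute with one another and with the old frames.

*The frames $\kappa^d$ with $z$ shared.* Such a frame acts at a nonlinear output, so (F2) is needed only for $k=1$. By Lemma 5(b) and (c), it is an action. By Lemma 5(d), it commutes with all of $\mathcal O$, and hence also satisfies (L4). Two frames of this kind cannot act at distinct ports of one derivation, because a sequent has at most one nonlinear output.

All equations of $N_{q+1}$ therefore hold for these operations on $N_q$. Evaluating derivations gives a left inverse to $\iota$.

**Step 3: surjectivity.**

By induction on $d$, the element $\iota(d[\theta])$ equals the iterated formal cut of $\iota d$ against the elements $\iota\theta(z)$. The ordinary clauses follow from (F1)–(F3) and (L4). For clause (3), move the other cuts into the premises, write $e=\lambda(p_ie)_i$, and apply (β).

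Hence the image of $\iota$ is closed under cuts of rank $q$. It is also closed under all other constructors, so $\iota$ is surjective. ∎

## 6. Eliminating atomic cuts

**Proposition 7.** If $U=\varnothing$, then $N_0\to N_1$ is bijective.

*Proof.* **Step 1: let $P$ act on $N_0$.**

Use morphisms of $P$ as plugs at atomic ports. Only leaves create such ports, and the special clause is $\underline g[\theta]=\underline{g[\theta]}$. The axioms of $P$ verify the two leaf equations required by Lemma 2. They also verify the special cases of Lemma 5(a)–(c).

Put $\hat f_xd=d[f/x]$. The ordinary clauses and Lemma 5(a) show that the actions $\hat f$, the frames and the projections form a commuting family. Let $\mathcal O$ be its closure. In the notation of constructions 1–3, Lemma 5 also gives
$$\widehat{f\circ_yg}=\hat g_y\hat f,\qquad\widehat{\tau f}=\tau\hat f,\qquad\widehat{s^*f}=s^*\hat f. \tag{4}$$

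**Step 2: define atomic cut.**

Define a second replacement $d\langle e/x\rangle$ at a single non-shared atomic port $x$, with plug $e\in N_0$. Each subderivation has at most one ancestor of $x$ among its conclusion ports. The special clause is
$$\underline f\langle e/x\rangle=\hat f\,e.$$
This is well defined by Lemma 2 and the last two identities of (4).

Write $\kappa^de=d\langle e/x\rangle$. The induction used in Proposition 6 shows that $\kappa^d\in\mathcal O$, now with base case $\kappa^{\underline f}=\hat f$.

Define $d\circ e=\kappa^de$, where $d$ carries the output of the cut. Then (P) holds. It remains to treat the opposite frames $\alpha^e:d\mapsto\kappa^de$.

*The atom is linear.* Then $\kappa^e$ is also defined. We have $\kappa^e\underline f=\hat fe$ by induction on $e$: both sides obey the same ordinary clauses, and both send $\underline g$ to $\underline{f\circ g}$.

It follows that $\kappa^ed=\kappa^de$, by induction on $d$. The leaf case has just been proved, and the ordinary clauses hold because $\kappa^e\in\mathcal O$. Thus $\alpha^e=\kappa^e\in\mathcal O$.

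*The atom is nonlinear.* Then $\alpha^e$ acts at a nonlinear output, so (F2) is needed only for $k=1$. By the ordinary clauses, $\alpha^e$ is an action commuting with the old frames and the projections.

For every set $W$ of other ports at which $\hat g$ can act, we have
$$(\hat g_Wd)\langle e/x\rangle=\hat g_W(d\langle e/x\rangle).$$
This follows by induction on $d$. The ordinary cases are immediate, and the leaf case is the first identity of (4). By Lemma 4, $\alpha^e$ commutes with $\mathcal O$. As before, two frames of this kind never act at distinct ports of one derivation.

All equations of $N_1$ now hold in $N_0$, which gives a left inverse to $N_0\to N_1$.

**Step 3: surjectivity.**

In $N_1$, the element $d[\theta]$ equals the iterated cut of $d$ against the leaves $\underline{\theta(z)}$. This follows by induction on $d$, using (F1)–(F3), (L4) and (P). A second induction then identifies $d\langle e/x\rangle$ with the formal cut $d\circ_xe$. So the image of $N_0$ is closed under atomic cut. ∎

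## 7. Proof of Theorem 1

**Part 2.** Derivations and proofs of equations are finite, so $N$ is the colimit of the $N_q$. Apply Propositions 6 and 7.

**Part 1.** Equations (S) and (F1)–(F3) give all the axioms of an $M$-polycategory except those for identities. For an atom $A$, take the leaf on $1_A$ as its identity. For a compound type $C$, define by induction on rank
$$u_j=R_j(1,\dots,1),\qquad 1_C=\lambda(u_j)_j.$$

**Lemma 8.** For each compound type, $d\circ u_j=p_jd$. For every type, $d\circ1=d$.

*Proof.* We induct on rank.

First take an atomic port. If its label is passive for a marked cone, then
$$p_j(d\circ1)=d\circ(1\circ\underline{u_j})=p_jd,$$
so Lemma 3 applies. Otherwise only leaves create ports with that label. We then prove $d\circ_Z1=d$ for all sets $Z$ of such ports, by induction on $d$. Leaves use (P), and all other constructors use (F1)–(F3) and (L4).

Now let $C$ be compound. By (β) and the unit law at smaller rank,
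$$d\circ u_j=(p_jd)\circ(1,\dots,1)=p_jd.$$
At a passive port, $p_j(d\circ1_C)=d\circ u_j=p_jd$, so $d\circ1_C=d$.

At active ports, we again induct on $d$ for all sets $Z$. After moving the other cuts into the premises, the only new case is
$$R_j(d_1,\dots,d_l)\circ1_C=u_j\circ(d_1,\dots,d_l)=R_j(1\circ d_1,\dots,1\circ d_l)=R_j(d_1,\dots,d_l).\qquad∎$$

By Lemmas 3 and 8 and equation (U), all the specified families are universal. Hence $N$ is a model.

Let $E$ be another model, with families $v_j$. Interpret leaves by the functor $P\to E$. Interpret $R_j(d_1,\dots,d_l)$ by $v_j\circ(d_1,\dots,d_l)$, and interpret $\lambda$ by the inverse of (1).

Frames become cuts against fixed morphisms, so (F1)–(F3) follow from the axioms of $E$. To verify (L1)–(L4), cut both sides against each $v_j$ and use the injectivity of (1). For (L3), do this at both ports. The remaining equations hold by construction. Identities are preserved by induction on rank.

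This gives the required functor. It is unique because $R_j(d_1,\dots,d_l)=u_j\circ(d_1,\dots,d_l)$ in $N$, and because universality forces the image of each $\lambda$.

**Part 3.** By Part 2 we may work in $N_1$. Every type in a derivation there is an atom or a subformula of the conclusion. A chain of equations passes only through derivations with the same conclusion. Therefore enlarging $T$ adds neither derivations nor equalities at old sequents.

In particular, a derivation of an atomic sequent uses only leaves, $\sigma$, $r^*$, atomic cuts and marked $\lambda$'s. If the marked families are universal, the interpretation above evaluates these derivations in $P$. So $P\to N$ is faithful.

It is also full, because each of these constructors, applied to leaves, equals a leaf. For $\lambda$, choose $f$ of the conclusion index with $f\circ u_j=f_j$. Then
$$\lambda(\underline{f_j})_j=\lambda(\underline f\circ\underline{u_j})_j=\underline f.\qquad∎$$

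## 8. Consequences

**Corollary 9 (free bifibration).** For every $M$-polycategory $P$, there is a bifibration $B(P)$ whose morphisms are cut-free derivations modulo permutations. The functor $P\to B(P)$ is fully faithful. Every functor from $P$ to a bifibration with chosen lifts extends uniquely to a functor on $B(P)$ preserving the chosen lifts.

*Proof.* Take $U=\varnothing$. Generate $T$ by adjoining a one-legged type for every morphism of $M$, every port, and every choice of existing types over its other ports. A bifibration with chosen lifts and a functor from $P$ determines a model by recursion on rank. Apply Theorem 1. ∎

When $M$ and $P$ are ordinary categories, this recovers the free bifibration of [CSZ].

### Merzouga's framework

Let $\Lambda$ be a gate-free signature of [Mer], with a transport cleavage. We use two results from [Mer, §3.3]:

- The mode theory $\mathcal M_\Lambda$ is an LNL 2-polycategory.
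- The syntax $\mathcal D_\Lambda\to\mathcal M_\Lambda$ is a local discrete fibration in which the generic terms of the $F$- and $U$-types are universal.

**Corollary 10.** The syntax $\mathcal D_\Lambda$ is the initial model of its atoms and connectives. It is isomorphic to the corresponding $N_0$, and it embeds fully faithfully in the free bifibration on its atoms.

*Proof.* Let a morphism of $P$ be a pair $(f,r)$, where $f$ is a weakened identity on an atom and $r:n\Rightarrow|f|$ is a 2-cell. Structural maps and cuts act componentwise, and transport precomposes $r$. This is the free $\mathcal M_\Lambda$-polycategory on the atoms. Its leaves are exactly the instances of the variable rule of [Mer].

Mark no families, and let $T$ consist of the $F$- and $U$-types. Theorem 1 gives a functor $I:N\to\mathcal D_\Lambda$.

Conversely, interpret the term formers of [Mer] in $N$:

- Id, Tr and Cut become identity, transport, and cut followed by contraction of the shared context.
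- FL and UR become $\lambda$.
- FR and UL become $R$, followed by a structural map and a transport.

The equations of [Mer] are polycategory laws, transport laws, coherence of structural maps, and βη. They hold in $N$ by Theorem 1(1), equation (β) and Lemma 3. The resulting functor preserves atoms and generic terms. By uniqueness, it is a left inverse of $I$.

The image of $I$ is closed under Id, Tr, Cut and structural maps. By universality, it is closed under FL and UR. The βη-laws of [Mer] express FR and UL as transported cuts against generic terms, so it is closed under those too. Hence $I$ is an isomorphism. The remaining claims follow from Theorem 1(2) and (3). ∎

**The extension is proper.** Take three linear modes $a,b,c$, one generator $g:a\to b,c$, no generating 2-cells, and one atom $A,B,C$ at each respective mode.

In $\mathcal D_\Lambda$, a connective of mode $c$ can only lie over an identity descriptor. So every type of mode $c$ is isomorphic to $C$. An opcartesian lift of $g$ at $c$, with $A$ and $B$ at the other ports, would therefore give a morphism $A\to B,C$. Theorem 1(3) shows that there is none. Thus $\mathcal D_\Lambda$ is not a bifibration.

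### Classical over intuitionistic linear logic

**Corollary 11.** Suppose every morphism of $P$ has exactly one output. Suppose each marked family satisfies (1) for single-output sequents, and no marked family is empty with an output vertex. Then, for every $T$, the map $P(\Phi)\to N(\Phi)$ is bijective for every single-output sequent $\Phi$ of atoms.

*Proof.* Work with atomic derivations in $N_1$, and count outputs.

- A leaf has one output.
- The operations $\sigma$ and $r^*$ preserve the number of outputs.
- A $\lambda$ for a nonempty marked family has as many outputs as each of its premises, because each $u_j$ has one output.
- A $\lambda$ for an empty marked family creates an output.
- A cut of derivations with $a$ and $b$ outputs has $a+b-1$ outputs.

So every atomic derivation has at least one output. If it has exactly one, then so do all its subderivations. The proof of Theorem 1(3) therefore applies to $\Phi$, using (1) only at single-output sequents. ∎

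In particular, let $F\dashv G$ be a linear-nonlinear adjunction between a category $\mathcal C$ with finite products and a symmetric monoidal closed category $\mathcal L$. As in [Sh23, §3], it determines $P$ by
$$P(\Theta;X)=\mathcal C\Big(\prod\Theta,X\Big),\qquad P(\Theta\mid\Gamma;B)=\mathcal L\Big(\bigotimes F\Theta\otimes\bigotimes\Gamma,B\Big).$$
Mark $\otimes$, $1$, $\multimap$, $F$, $G$ and the finite products of $\mathcal C$. Also mark whichever binary products, binary coproducts and terminal objects exist in $\mathcal L$.

Take $M$ terminal, and close $T$ under all finite cones. Then $N$ has tensors, cotensors, their units, duals, finite products and coproducts, and both modalities $F$ and $G$. It is therefore a $*$-autonomous model of full propositional linear logic [Sh23, §§2–3].

By Theorem 1(1), $N$ is free subject to preserving the marked structure. By Corollary 11, the universal functors from $\mathcal L$ and $\mathcal C$ are fully faithful. They preserve $!=FG$ and every marked connective, including $\top$.

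The omission of $0$ is necessary. With both $0$ and $\multimap$, conservativity already fails for provability [Sch].
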